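\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Pos}{\operatorname{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\sHom}{\mathcal{H}om}

\title{Extreme non-negative sections on curves of arithmetic genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P05; Secondary 14H52, 52A20}

\begin{document}

\begin{abstract}
Kummer and Zalar proved that real points are dense in the zero set of an extreme non-negative section on a generalized elliptic curve. We derive this from one exact sequence, without normalizing or classifying the curves, and under the weaker hypothesis $h^1(X,\cO_X)\leq1$. The proof works for every line bundle that is oriented along the real locus. As a result, their theorem on spectrahedral convex hulls follows without a divisibility statement for Picard groups.
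\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a reduced projective scheme over $\R$ and $L$ a line bundle on $X$. Sections of $L\otimes L$ have a sign at each real point, and those that are nowhere negative form a convex cone $\Pos(X,L)$. More generally, a line bundle $M$ with an orientation along $X(\R)$ has a cone $\Pos^+(X,M)$ of non-negative global sections, and $\Pos(X,L)=\Pos^+(X,L\otimes L)$. On varieties of minimal degree with dense real points, non-negative quadrics are sums of squares \cite{BSV}. On smooth curves, the faces of the cone of non-negative quadrics were studied by Baldi, Blekherman and Sinn \cite{BBS}. Kummer and Zalar \cite{KZ} treated \emph{generalized elliptic curves}: connected, possibly singular and reducible curves with dense real points and trivial dualizing sheaf. The purpose of this note is to give a short proof of their main result \cite[Theorem~1.1]{KZ}, in the following more general form.

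\begin{thm}\label{thm:main}
Let $X$ be a curve over $\R$ with dense real points and $h^1(X,\cO_X)\leq1$, for instance a generalized elliptic curve. Let $M$ be an oriented line bundle on $X$, for instance $L\otimes L$ for any line bundle $L$. Then the zero set of every generator of an extreme ray of $\Pos^+(X,M)$ is the Zariski closure of its real points.
\end{thm}

For smooth curves embedded in projective space, this goes back to \cite{BBS} and rests on Riemann--Roch. The proof in \cite{KZ} passes to the normalization and uses a list of all generalized elliptic curves to bound the number of gluing conditions on each component. It then constructs a perturbation $f\pm\epsilon g$ of the given section $f$ through a case distinction, and checks isolated real points separately.

We also perturb $f$, which is the standard way to disprove extremality (see also \cite[Section~4]{Sch}). The difference is that we find $g$ on $X$ itself, from the cokernel of $f\colon\cO_X\to M$. An isolated non-real zero contributes at least two real dimensions to this cokernel, while the obstructions to lifting its sections form a space of dimension at most one. The resulting $g$ is a multiple of $f$ in the local ring of every real point. Hence singularities, isolated real points and components on which $f$ vanishes need no separate treatment.

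We also prove the two consequences \cite[Theorem~1.2 and Corollary~1.3]{KZ}, the first of them for all oriented line bundles.

\begin{thm}\label{thm:sos}
For every oriented line bundle $M$ on a generalized elliptic curve $X$, there are a coherent sheaf $\cG$ and a symmetric morphism $\varphi\colon\cG\otimes\cG\to M$ with the following properties.
\begin{enumerate}
\item The section $\varphi(g\otimes g)$ is non-negative for all $g\in H^0(X,\cG)$.
\item Each extreme ray of $\Pos^+(X,M)$ has a generator of this form.
\end{enumerate}
Consequently, $\Pos^+(X,M)$ consists of the finite sums of sections $\varphi(g\otimes g)$.
\end{thm}

\begin{cor}\label{cor:hull}
Suppose that a complete linear system embeds the generalized elliptic curve $X$ in $\pp^n$, and that $X(\R)$ misses the hyperplane $H$. Then $X(\R)$ has a spectrahedral convex hull in the affine chart $(\pp^n\smallsetminus H)(\R)=\R^n$.
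\end{cor}

Our deduction of these two statements follows \cite{KZ}. In particular, the construction of $\cG$ from partial normalizations and $2$-torsion points is theirs, and the role of $2$-torsion in the smooth case was found in \cite{BBS}. We make two changes. A degree count for the conductor replaces the description of the individual singularities. Moreover, since $M$ need not be a square, we can take $M=\cO_X(1)$ directly and do not need the divisibility result \cite[Proposition~2.2]{KZ}. The further results of \cite{KZ}, on block sizes and on the theorem of Geyer--Martens, are not discussed here.

\section{Preliminaries}

\subsection{Notation}
A \emph{curve} is a reduced projective $\R$-scheme of pure dimension one. A closed point is \emph{real} if its residue field is $\R$, and \emph{non-real} if it is $\C$. Dimensions and degrees are taken over $\R$, so a non-real point has degree two. We write $h^i$ for $\dim H^i$. The set $X(\R)$ is compact in the Euclidean topology, and \emph{dense} always refers to the Zariski topology.

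\subsection{Non-negative sections}
An \emph{orientation} of a line bundle $M$ on a curve $X$ is a continuous choice of a positive half-line in the fibres of $M$ over $X(\R)$. The squares orient $L\otimes L$, a global section without real zeros orients its line bundle, and orientations can be pulled back. We let $\Pos^+(X,M)$ be the cone of global sections whose value at each real point is positive or zero. A non-zero element $f$ generates an \emph{extreme ray} if all decompositions $f=f_1+f_2$ within the cone have $f_1,f_2\in\R_{\geq0}f$.

If $X$ has dense real points, then $\Pos^+(X,M)$ is closed and contains no line. Each of its elements is therefore a finite sum of generators of extreme rays \cite[Theorem~18.5]{Roc}. Near a regular real point, $X(\R)$ is a one-dimensional manifold, so an isolated zero of a non-negative section at such a point has even order.

\subsection{Generalized elliptic curves}
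A curve $X$ is \emph{generalized elliptic} if it is connected, its real points are dense, and its dualizing sheaf $\omega^\circ_X$ is trivial. Being reduced and connected with a real point, it has $H^0(X,\cO_X)=\R$. By duality,
\[
h^1(X,\cO_X)=h^0(X,\omega_X^\circ)=h^0(X,\cO_X)=1.
\]
Thus Theorem~\ref{thm:main} applies to $X$. The rest of this section is needed only for Theorem~\ref{thm:sos} and Corollary~\ref{cor:hull}. The next lemma comes from the classical relation between the conductor and the dualizing sheaf, which is also mentioned in \cite[Remark~3.1]{KZ}.

\begin{lem}\label{lem:conductor}
Let $\pi\colon\tilde X\to X$ be the normalization of a generalized elliptic curve and $x\in X$ a closed point. Suppose that $h\in(\pi_*\cO_{\tilde X})_x$ vanishes at all points above $x$, and to order at least two at the real ones. Then $h$ lies in the maximal ideal of $\cO_{X,x}$.
\end{lem}

\begin{proof}
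Evaluation at $1$ identifies $\sHom(\pi_*\cO_{\tilde X},\cO_X)$ with the conductor, the largest ideal of $\pi_*\cO_{\tilde X}$ contained in $\cO_X$. Write it as $\pi_*\cO_{\tilde X}(-C)$ with $C$ effective. Duality for finite morphisms \cite[Exercises III.6.10 and III.7.2]{Har} gives an isomorphism of $\pi_*\cO_{\tilde X}$-modules
\[
\sHom(\pi_*\cO_{\tilde X},\omega^\circ_X)\cong\pi_*\omega_{\tilde X}.
\]
Hence $\cO_{\tilde X}(-C)\cong\omega_{\tilde X}$. Each component of $\tilde X$ has a real point and so is geometrically connected. If its genus is $\gamma$, then $C$ has degree $2-2\gamma\leq2$ on it. Thus $C$ has multiplicity at most two at real points and at most one at non-real points. It follows that $h$ lies in the conductor, hence in $\cO_{X,x}$. It is not a unit, because it vanishes above $x$.
\end{proof}

We will also use that $\Pic(Y)$ has finite $2$-torsion for every curve $Y$. Indeed, $\Pic(Y)$ embeds in $\Pic(Y_\C)$. The torsion of the latter lies in the generalized Jacobian, which is an extension of an abelian variety by copies of $\mathbb G_a$ and $\mathbb G_m$ \cite[Sections 8.1 and 9.2]{BLR}.

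\subsection{Spectrahedra}
A subset of $\R^n$ is a \emph{spectrahedron} if it is the locus where some symmetric matrix of affine linear functions is positive semi-definite.

\section{Proofs and examples}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ generate an extreme ray. Its zero set $Z$ is a union of irreducible components of $X$, in which real points are dense, and of isolated points. So we must rule out that $Z$ has a non-real isolated point $x$.

Let $\cI=\cO_X\cdot f\subseteq M$ and $\cQ=M/\cI$, and consider the exact sequence
\[
H^0(X,M)\longrightarrow H^0(X,\cQ)\overset{\delta}{\longrightarrow}H^1(X,\cI).
\]
Since $\cI$ is a quotient of $\cO_X$ and $H^2$ vanishes on a curve, we have
\[
h^1(X,\cI)\leq h^1(X,\cO_X)\leq1.
\]
The support of $\cQ$ is $Z$, in which $x$ is isolated. Extension by zero therefore makes the stalk $\cQ_x$ a subspace of $H^0(X,\cQ)$. As $f(x)=0$, this stalk surjects onto the fibre $M_x/\mathfrak m_xM_x\cong\C$, so $\dim_\R\cQ_x\geq2$. Hence $\delta$ kills a non-zero element of $\cQ_x$, which then lifts to some $g\in H^0(X,M)$. By construction,
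\[
g\notin\cO_{X,x}\cdot f
\qquad\text{and}\qquad
g\in\cO_{X,y}\cdot f\quad\text{for all }y\neq x.
\]
In particular, near every real point we can write $g=uf$ with a regular function $u$. Since $u$ is locally bounded and $X(\R)$ is compact, there is $\epsilon>0$ such that $f\pm\epsilon g$, which is locally $(1\pm\epsilon u)f$, is non-negative on $X(\R)$. But $g\notin\R f$, so the decomposition $f=\frac12(f+\epsilon g)+\frac12(f-\epsilon g)$ contradicts extremality.
\end{proof}

\begin{rem}
Let $X$ be any curve with dense real points, and let $S$ be the set of isolated non-real zeros of a generator $f$ of an extreme ray. The same proof shows that $\delta$ is injective on $\bigoplus_{x\in S}\cQ_x$. Therefore
\[
2|S|\leq\sum_{x\in S}\dim_\R\cQ_x\leq h^1(X,\cO_X).
\]
Theorem~\ref{thm:main} does not extend to genus two. On the smooth projective model of $w^2=1-z^6$, let $p$ be the closed point $(z,w)=(\pm i,\sqrt2)$. It is not a fibre of the hyperelliptic map $z$, so $h^0(X,\cO_X(p))=1$. If $\cO_X(p)$ is oriented by its section $1$, then this section generates an extreme ray, and its zero set is $\{p\}$.
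\end{rem}

\begin{ex}
The equations $x_1^2=x_2^2=x_3^2$ define four real lines through one point of $\pp^3$. By adjunction, this complete intersection is a generalized elliptic curve. Its singularity is an elliptic $4$-fold point in the sense of \cite{Smy}, which is not planar. The curve is neither a plane cubic nor a N\'eron polygon, so it is absent from the list in \cite[Theorem~2.5]{KZ}. The proofs given here use no list and apply to it unchanged.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:sos}]
Let $f$ generate an extreme ray. We first write $f$ as a square in a suitable sheaf, and then show that finitely many sheaves suffice.

Let $\Sigma$ be the set of singular points of $X$ at which $f$ vanishes, and let $X'\to X$ be the partial normalization at $\Sigma$. The pullback of $f$ is non-zero at every singular point of $X'$. An irreducible component of $X'$ on which it vanishes identically is thus a connected component. Removing these components leaves a curve $Y$ with a finite map $\rho\colon Y\to X$, such that $\rho^*f$ has finitely many zeros, all at regular points.

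The real zeros of $\rho^*f$ have even order. A zero that is not above $\Sigma$ corresponds to an isolated zero of $f$, so it is real by Theorem~\ref{thm:main}. Every point above $\Sigma$ is a zero. We can therefore write
\[
\divv(\rho^*f)=E+2F,\qquad E=\sum_{p\in\rho^{-1}(\Sigma)}e_p\,p,\qquad e_p\in\{1,2\},
\]
where $F$ is effective and $e_p=2$ for real $p$.

Extend functions on $Y$ by zero to $X'$. By Lemma~\ref{lem:conductor}, this embeds $\rho_*\cO_Y(-E)$ in $\cO_X$ as an ideal whose sections vanish on $\Sigma$. Put $N=(\rho^*M)(-E)$. Tensoring with $M$ gives an inclusion $\iota\colon\rho_*N\to M$ that sends $\rho^*f$ to $f$. For $A=\cO_Y(F)$ we have an isomorphism
\[
\theta\colon A\otimes A\longrightarrow N,\qquad a\otimes b\longmapsto ab\cdot\rho^*f.
\]
Together, $\theta$ and $\iota$ induce a symmetric morphism $\psi\colon\rho_*A\otimes\rho_*A\to M$ with $\psi(1\otimes1)=f$.

We claim that $s=\psi(a\otimes a)$ is non-negative for every $a\in H^0(Y,A)$. Its pullback $a^2\rho^*f$ is non-negative on $Y(\R)$ away from the support of $F$. By continuity it is non-negative on all of $Y(\R)$, since $F$ is supported on regular points. A real point of $X$ that is not in $\rho(Y(\R))$ lies in $\Sigma$ or outside $\rho(Y)$, and $s$ vanishes there. This proves the claim.

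As $f$ varies, there are finitely many possibilities for $\Sigma$, $Y$ and $E$, and these determine $N$ and $\iota$. Given $N$, there are finitely many $A$ up to isomorphism, because $\Pic(Y)$ has finite $2$-torsion. Given $A$, the map $\theta$ is unique up to a unit of $H^0(Y,\cO_Y)$, and automorphisms of $A$ change it by arbitrary squares of units. The ring $H^0(Y,\cO_Y)$ is a finite product of copies of $\R$, so it has finitely many units modulo squares. Hence the pairs $(\rho_*A,\psi)$ fall into finitely many isomorphism classes.

Let $(\cG,\varphi)$ be the orthogonal direct sum of one pair from each class. Then (1) and (2) hold. The last assertion follows because the cone is generated by its extreme rays.
\end{proof}

\begin{ex}
Let $X\subseteq\pp^2$ be the union of the line $x_0=0$ and the conic $x_1^2+x_2^2=x_0^2$, and let $L=\cO_X(1)$. The quadrics vanishing on the line are the products of $x_0$ with linear forms, from which one sees that $f=x_0(x_0-x_1)$ is extreme. It vanishes at the non-real point $p$ where the two components meet. This is consistent with Theorem~\ref{thm:main}, as $p$ is not an isolated zero. In the proof above, $Y$ is the conic, $E=p$ and $F=(1:1:0)$. In the basis $1,\ x_2/(x_0-x_1)$ of $H^0(Y,A)$, the form $\psi$ has the matrix
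\[
x_0\begin{pmatrix}x_0-x_1&x_2\\x_2&x_0+x_1\end{pmatrix}.
\]
\end{ex}

\begin{proof}[Proof of Corollary \ref{cor:hull}]
Orient $M=\cO_X(1)$ by a linear form $\ell$ defining $H$. Since the linear system is complete, division by $\ell$ identifies $H^0(X,M)$ with the space of affine linear functions on $\R^n$. The cone $\Pos^+(X,M)$ corresponds to the functions that are non-negative on $X(\R)$. As $X(\R)$ is compact, a point $v\in\R^n$ lies in its convex hull if and only if all these functions are non-negative at $v$. By Theorem~\ref{thm:sos}, this means that $\varphi(g\otimes g)(v)\geq0$ for all $g\in H^0(X,\cG)$. For a basis $g_1,\ldots,g_m$ of $H^0(X,\cG)$, the convex hull is therefore the locus where the symmetric matrix $\bigl(\varphi(g_i\otimes g_j)(v)\bigr)_{i,j}$ is positive semi-definite.
\end{proof}

\end{document}
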